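\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\K{{\mathbb K}}
\newcommand\LL{{\mathbb L}}
\newcommand\cT{{\mathcal T}}
\newcommand\ff{{\mathbf f}}
\newcommand\eps{\varepsilon}
\newcommand\val{\operatorname{val}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\pr{\operatorname{pr}}
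\newcommand\Newt{\operatorname{Newt}}
\newcommand\mult{\operatorname{mult}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Imag{\operatorname{Im}}

\title[Fewnomial bounds for tropical varieties]{Fewnomial bounds for tropical varieties\\ and non-generic implicitization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the combinatorial complexity of a tropical variety is bounded in terms of the number $N$ of monomials in its defining equations, whatever their degrees and coefficients. Over a trivially valued field of characteristic zero, the tropicalization of each irreducible component of such a system is a subfan of an explicit fan, which depends only on the exponents and has at most $2^{22N^5}$ cones. We deduce bounds of the same kind for a rational variety under an arbitrary sparse parametrization and for the Newton polytope of its implicit equation. We also obtain a bound $2^{N^{O(1)}}$ over every valued field of residue characteristic zero, which applies in particular to the number of valuation vectors of the isolated roots of a sparse system. Exponential growth in $N$ is unavoidable, and no bound in terms of $N$ exists over the $p$-adic numbers.
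\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Implicitization is the problem of recovering the equations of a variety from a parametrization. In its sparse form, one is given an algebraically closed field $\K$ of characteristic zero, finite sets $A_0,\dots,A_n\subset\ZZ^d$ and nonzero Laurent polynomials $f_0,\dots,f_n$ with exponents in these sets. One then studies the closure $S$ of the image of
\begin{equation}\label{eq:f}
\ff\colon(\K^*)^d\dashrightarrow(\K^*)^n,\qquad \ff=(f_1/f_0,\dots,f_n/f_0).
\end{equation}
The usual first step is to find the tropicalization $\cT(S)$. When $S$ is a hypersurface, $\cT(S)$ and its multiplicities determine the Newton polytope of the implicit equation, and hence the degree of $S$ and its order at the origin.

For generic coefficients, $\cT(S)$ was described by Sturmfels, Tevelev and Yu \cite{STY} when $f_0=1$ (see also \cite{EK,ST}), and by Dickenstein, Herrero and Mourrain \cite{DHM} for any denominator. Its cones come from the faces of the supports, so their number is bounded in terms of the number of monomials. Much less is known for special coefficients. Plane curves are understood \cite{DAS}. Surfaces can be treated by resolution of singularities \cite{Cueto}, but the number of blow-ups grows with the exponents. More recent work \cite{Esterov,RST} covers further classes of systems, under weaker genericity assumptions or with a special structure. The paper \cite{DHM} proposes curve valuations as a tool for arbitrary coefficients. It examines an example in which new cones arise from higher order terms of the curves, and leaves open how many such cones there can be and where they can lie.

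We answer both questions by proving that tropical varieties obey the fewnomial principle of Khovanskii \cite{Kho}, with no hypothesis on the coefficients. Take any family of Laurent polynomials involving altogether $N$ monomials $x^{a_1},\dots,x^{a_N}$, and any irreducible component $X$ of their zero set in the torus. Our main result, Theorem~\ref{thm:main}, states that $\cT(X)$ is a subfan of the fan cut out by the hyperplanes
\[
\langle m_1a_1+\dots+m_Na_N,\alpha\rangle=0,\qquad m_j\in\ZZ,\quad |m_j|\le 2^{18N^3}.
\]
This fan has at most $2^{22N^5}$ cones, however large the exponents are. In Theorem~\ref{thm:implicit} we deduce that, as the coefficients in \eqref{eq:f} vary, all the sets $\cT(S)$ are subfans of one fan of bounded size. The Newton polytope of the implicit equation therefore has a number of faces bounded in terms of the number of monomials. In Theorem~\ref{thm:valued} we allow coefficients in any valued field of residue characteristic zero. A special case is that the isolated roots of a system with $N$ monomials have at most $2^{N^{O(1)}}$ distinct valuation vectors, as the Newton polygon shows in one variable.

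To our knowledge, no bound independent of the degrees was known in this generality. The bounds of Joswig and Schr\"oter \cite{JS} on the number of faces of a tropical variety depend on the degrees. Those of Grigoriev and Vorobjov \cite{GrV} depend on the number of monomials, but concern prevarieties, that is, intersections of tropical hypersurfaces. The difficulty lies in the cells that are hidden inside a non-transverse part of the prevariety. Valuation vectors of $p$-adic roots are studied in \cite{KPR,Rojas}. The count in \cite[\S2]{Rojas} rests on mixed volumes of faces, which only detect the stable intersection, and Example~\ref{ex:padic} shows that over $\CC_p$ it cannot hold for all isolated roots. The closest local result is the fewnomial bound of Gabrielov \cite{Gab} on the multiplicity of an isolated root; see also \cite{BDF}.

A system with $N$ monomials describes the intersection of a linear space with a subtorus of $(\K^*)^N$. We prove in Theorem~\ref{thm:uniform} that, for any fixed variety $V$, a single fan controls the tropicalizations of its intersections with all cosets of subtori. This is close in spirit to the weak Zilber--Pink theorem \cite{BMZ,Zilber} and to the uniformity results of Dill and Gallinaro \cite{DG}, although we use none of these. The proof compares two counts. A cone with a complicated slope forces a curve valuation to have many conjugates, and hence forces a certain system to have many complex solutions. Khovanskii's theorem, applied as in his treatment of complex roots with restricted arguments, shows that there are few. To pass to valued fields we use fibered powers, a device for obtaining uniformity that is familiar from \cite{CHM}.

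Our results reduce the description of $\cT(S)$ to a list of candidate cones whose length does not depend on the degrees. They do not decide which candidates occur for given coefficients, or with which multiplicities. We have not tried to optimize the powers of $N$.

Section~\ref{sec:trop} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}, followed by examples. Section~\ref{sec:implicit} treats implicitization, including the degree and the order at the origin. Section~\ref{sec:valued} is devoted to valued fields.

\section{The tropicalization of a sparse system}\label{sec:trop}

\subsection{Tropical varieties and heights}\label{ssec:prelim}

Let $\K$ be an algebraically closed field of characteristic zero with a valuation $\val\colon\K^*\to\RR$, and let $\LL$ be an algebraically closed valued extension of $\K$ with value group $\RR$. The tropicalization of a closed subvariety $X\subset(\K^*)^N$ is
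\[
\cT(X)=\{\val(y): y\in X(\LL)\}\subset\RR^N .
\]
It does not depend on $\LL$, and it is unchanged by valued extensions of $\K$. We use the following facts for $X$ irreducible of dimension $k$; see \cite{BG,Payne} and \cite[\S\S3.2--3.3]{MS}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The set $\cT(X)$ is the support of a finite polyhedral complex of pure dimension $k$, which is balanced with positive weights. If the valuation on $\K$ is trivial, the complex can be taken to be a rational fan.
\item\label{T2} For each $w\in\cT(X)$, the points $y\in X(\LL)$ with $\val(y)=w$ are Zariski dense in $X(\LL)$.
\item\label{T3} If $\mu$ is a homomorphism of tori with associated linear map $\mu_*$, then $\cT(\overline{\mu(X)})=\mu_*\cT(X)$.
\end{enumerate}
Until Section~\ref{sec:valued}, the valuation on $\K$ is trivial. For $\K=\CC$ we take for $\LL$ the field $\CC((\eps^\RR))$ of series with real exponents and well-ordered support. It is obtained by adjoining $\sqrt{-1}$ to the real closed field $\RR((\eps^\RR))$.

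Write $[N]=\{1,\dots,N\}$. A rational subspace $R\subset\RR^N$ corresponds to a subtorus $T_R\subset(\K^*)^N$ with $\cT(T_R)=R$. For $I\subset[N]$ with $|I|=\dim R$, let $p_I(R)$ be the absolute value of the minor, in the coordinates $I$, of a basis of $R\cap\ZZ^N$. When it is nonzero, $p_I(R)$ equals the index of $\pr_I(R\cap\ZZ^N)$ in $\ZZ^I$, and also the order of the kernel of the projection $T_R\to(\K^*)^I$. The \emph{height} of $R$ is
\[
\hgt(R)=\max_I p_I(R),
\]
so that $\hgt(0)=\hgt(\RR^N)=1$. If $I$ attains the maximum, Cramer's rule shows that $R$ is defined by equations
\begin{equation}\label{eq:cramer}
\hgt(R)\,v_i=\sum_{l\in I}m_{il}\,v_l\quad(i\notin I),\qquad m_{il}\in\ZZ,\quad |m_{il}|\le\hgt(R).
\end{equation}
In particular, at most $(2B+1)^{N^2}$ rational subspaces of $\RR^N$ have height at most $B$.

A finite arrangement of affine hyperplanes subdivides the ambient space into \emph{cells}. Its \emph{flats} are the nonempty intersections of its hyperplanes, including the whole space. If there are $h$ hyperplanes and their normals span a space of dimension at most $r$, then the number of cells of all dimensions is at most
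\begin{equation}\label{eq:cells}
\sum_{i=0}^r2^i\binom hi\le(2h+1)^r.
\end{equation}

\subsection{The candidate cones and the statement of Theorem~\ref{thm:main}}

\begin{definition}\label{def:fan}
For $B\ge1$, let $\Sigma_B$ be the fan in $\RR^N$ cut out by the hyperplanes $m^\perp$, for all nonzero $m\in\ZZ^N$ with $|m|_\infty\le B$. For $A=\{a_1,\dots,a_N\}\subset\ZZ^d$, let $\Sigma(A)$ be the fan in $\RR^d$ cut out by the hyperplanes orthogonal to the nonzero vectors of the form
\[
m_1a_1+\dots+m_Na_N,\qquad m_j\in\ZZ,\quad|m_j|\le2^{18N^3}.
\]
\end{definition}

At most $2^{20N^4}$ hyperplanes define $\Sigma(A)$. By \eqref{eq:cells}, this fan has at most $2^{22N^5}$ cones.

\begin{theorem}\label{thm:main}
Let $A\subset\ZZ^d$ have $N$ elements. Consider any family of Laurent polynomials over $\K$ with supports contained in $A$, and let $X$ be an irreducible component of their zero set in $(\K^*)^d$. Then $\cT(X)$ is the support of a subfan of $\Sigma(A)$. In particular, it is the support of a fan with at most $2^{22N^5}$ cones.
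\end{theorem}

We will deduce this from the case $D=1$ of the next result. For integers $N,D\ge1$, set
\begin{equation}\label{eq:kappa}
\kappa=\kappa(N,D)=2^{18N^2}D^{5N}.
\end{equation}

\begin{theorem}\label{thm:uniform}
Let $V\subset(\K^*)^N$ be the zero set of a family of polynomials of degree at most $D$. Let $H$ be a coset of a subtorus $T_\Lambda$, and let $X$ be an irreducible component of $V\cap H$. Then every $w\in\cT(X)$ lies in a rational subspace $R\subset\RR^N$ such that
\[
\hgt(R)\le\kappa^N\qquad\text{and}\qquad\dim(R\cap\Lambda)\le\dim X.
\]
Consequently, $\cT(X)$ is the intersection of $\Lambda$ with the support of a subfan of $\Sigma_{\kappa^N}$.
\end{theorem}

Note that the bound on $\hgt(R)$ does not involve $H$, and that the intersection $V\cap H$ need not be reduced or of the expected dimension. Both theorems are proved in \S\ref{ssec:proof}.

\subsection{Three auxiliary results}

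We first recall Khovanskii's theorem. A \emph{Pfaffian chain} of order $r$ and degree $\alpha$ on $\RR^n$ is a sequence of analytic functions $h_1,\dots,h_r$ such that each partial derivative of $h_j$ is a polynomial of degree at most $\alpha$ in the coordinates and $h_1,\dots,h_j$. Consider $n$ equations that are polynomials of degree at most $\beta$ in the coordinates and $h_1,\dots,h_r$. Then the number of nondegenerate solutions in $\RR^n$ is at most
\begin{equation}\label{eq:kho}
2^{r(r-1)/2}\,\beta^n\,\bigl(\min(n,r)\,\alpha+n\beta-n+1\bigr)^r;
\end{equation}
see \cite{Kho} or \cite[Theorem 3.1]{GaV}. For $z\in\CC^N$ we write $e^z=(e^{z_1},\dots,e^{z_N})$.

\begin{lemma}\label{lem:count}
Let $L\subset\CC^N$ be a complex affine subspace, and let $g_1,\dots,g_t$ be complex polynomials of degree at most $D$ in $N$ variables. The set $\{z\in L:g_1(e^z)=\dots=g_t(e^z)=0\}$ has at most $\kappa$ isolated points in the strip $|\Imag z|_\infty<(N+1)\pi$.
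\end{lemma}

\begin{proof}
Let $F$ be a finite set of such points and let $k=\dim L$. We may assume $k>0$. No positive-dimensional germ in $L$ through a point of $F$ is contained in the zero set of all the $g_i(e^z)$. Choosing generic linear combinations of the $g_i$ one after another, we therefore obtain $G_1,\dots,G_k$ such that each point of $F$ is an isolated zero of the map $L\to\CC^k$, $z\mapsto(G_i(e^z))_i$. This map is open at the points of $F$. Hence, for a small regular value $c$, the equations $G_i(e^z)=c_i$ and $N-k$ affine equations of $L$ form a square system with at least $|F|$ nondegenerate solutions in the strip.

Put $\ell=N+1$ and $z_j=x_j+2\ell\sqrt{-1}\arctan\tau_j$. This identifies the strip with $\RR^{2N}$, and
\[
e^{z_j}=e^{x_j}\Bigl(\frac{1+\sqrt{-1}\,\tau_j}{1-\sqrt{-1}\,\tau_j}\Bigr)^{\ell}.
\]
Multiply the first $k$ equations by $\prod_j(1-\sqrt{-1}\,\tau_j)^{\ell D}$, which never vanishes, and separate real and imaginary parts. The solutions remain nondegenerate. We get $2N$ real equations of degree at most $D+N\ell D\le\beta:=3N^2D$ in the coordinates and the functions
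\[
e^{x_j},\qquad(1+\tau_j^2)^{-1},\qquad\arctan\tau_j\qquad(j\in[N]).
\]
These form a Pfaffian chain of order $3N$ and degree $3$. By \eqref{eq:kho},
\[
|F|\le2^{3N(3N-1)/2}\beta^{2N}(4N\beta)^{3N}=\bigl(2^{(9N-3)/2}\cdot2^6\cdot3^5\,N^{13}D^5\bigr)^N\le\kappa,
\]
where we used $2^6\cdot3^5<2^{14}$ and $N\le2^{N-1}$.
\end{proof}

The next lemma produces many curve valuations from one. It is the usual conjugation of Puiseux series, carried out in several parameters at once.

\begin{lemma}\label{lem:conj}
Let $Y\subset(\CC^*)^M$ be irreducible of dimension $m$, and let $v\in\cT(Y)$. Suppose that the coordinates $v_i$ indexed by a set $U\subset[M]$ with $|U|=m$ are linearly independent over $\QQ$. Then $\Gamma_0=\sum_{i\in U}\ZZ v_i$ has finite index $\iota$ in $\Gamma=\sum_{i\in[M]}\ZZ v_i$, and there are $\iota$ distinct points $y\in Y(\LL)$ with
\[
\val(y)=v\qquad\text{and}\qquad y_i=\eps^{v_i}\ \text{ for all } i\in U.
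\]
None of them lies in a proper closed subvariety of $Y$ defined over $\CC$.
\end{lemma}

\begin{proof}
Let $y\in Y(\LL)$ be any point with $\val(y)=v$. Distinct monomials in $y_U=(y_i)_{i\in U}$ have distinct valuations, so these $m$ elements are algebraically independent over $\CC$. This proves the last assertion. It also shows that $\CC(y)$ is a finite extension of $\CC(y_U)$, so $\iota$ is finite.

The assignment $y_i\mapsto\eps^{v_i}$ for $i\in U$ defines a $\CC$-embedding $\CC(y_U)\to\LL$ that preserves valuations. The field $\LL$ is algebraically closed, and the extensions of a valuation to an algebraic closure are all conjugate \cite[\S3.2]{EP}. Hence the embedding extends to $\CC(y)$ and still preserves valuations. Replacing $y$ by its image, we obtain one point as required.

Each of the $\iota$ characters of $\Gamma/\Gamma_0$ extends to a group homomorphism $\chi\colon\RR\to\CC^*$, because $\CC^*$ is divisible. The map $\sum c_\gamma\eps^\gamma\mapsto\sum\chi(\gamma)c_\gamma\eps^\gamma$ is a $\CC$-automorphism of $\LL$. It preserves $\val$, fixes $y_U$, and multiplies the leading coefficient of $y_i$ by $\chi(v_i)$. The $\iota$ images of $y$ are therefore distinct and have the stated properties.
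\end{proof}

The last lemma holds for any valuation on $\K$.

\begin{lemma}\label{lem:flats}
Let $X\subset(\K^*)^N$ be irreducible of dimension $k$. If $\cT(X)$ is contained in the union of the flats of dimension at most $k$ of a finite arrangement of affine hyperplanes, then $\cT(X)$ is a union of closed cells of the arrangement.
\end{lemma}

\begin{proof}
Let $C$ be a relatively open cell of dimension $k$. It does not meet the closure of any other cell of dimension at most $k$, so $\cT(X)$ coincides with $\cT(X)\cap C$ in a neighborhood of $C$. Suppose that $\cT(X)\cap C$ is neither empty nor all of $C$. Being of pure dimension $k$, it has a boundary of dimension $k-1$ in $C$. Near a general point of this boundary $\cT(X)$ is a half-space, which contradicts the balancing condition in \ref{T1}. Thus each such $C$ is contained in $\cT(X)$ or disjoint from it. By purity, $\cT(X)$ is the closure of the union of those that it contains.
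\end{proof}

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}}\label{ssec:proof}

The data in both theorems are defined over an algebraically closed subfield of $\K$ that embeds in $\CC$. Irreducible components and tropicalizations are preserved by extensions of trivially valued algebraically closed fields. We may therefore assume that $\K=\CC$.

The subspace $R$ in Theorem~\ref{thm:uniform} is found by descending from $\RR^N$. The following proposition is the step of this descent.

\begin{proposition}\label{prop:descent}
Let $V\subset(\CC^*)^N$ be the zero set of a family of polynomials of degree at most $D$. Let $R\subset\RR^N$ be a rational subspace, $G$ a coset of a subtorus containing $T_R$, and $Y$ an irreducible component of $V\cap G$ with $\dim Y<\dim R$. Then every $w\in\cT(Y)\cap R$ lies in a rational subspace $R'\subsetneq R$ with $\hgt(R')\le\kappa\cdot\hgt(R)$.
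\end{proposition}

\begin{proof}
Let $u_1,\dots,u_e$ be a basis of $R^\perp\cap\ZZ^N$, and put $q_j(y)=y^{u_j}$. The homomorphism $q=(q_1,\dots,q_e)\colon(\CC^*)^N\to(\CC^*)^e$ has kernel $T_R$.

\smallskip
\noindent\emph{Step 1: a reduction.}
By \ref{T2}, there is a point $\xi\in Y(\LL)$ with $\val(\xi)=w$ that lies on no other component of $V\cap G$. Since $w\in R$, all coordinates of $q(\xi)$ have valuation zero. Let $b\in(\CC^*)^e$ be the vector of their constant terms, and let $E=\{j:q_j(\xi)\ne b_j\}$.

Replace $G$ by the component of $G\cap\{q_j=b_j\text{ for } j\notin E\}$ that contains $\xi$. This is again a coset of a subtorus containing $T_R$. Replace $Y$ by a component of the new $V\cap G$ that contains $\xi$. By the choice of $\xi$, the new $Y$ is contained in the old one, so the hypotheses still hold. We have gained that $q_j=b_j$ on $G$ for $j\notin E$. Note also that $b\in q(G)$, because $q(G)$ is closed, is defined over $\CC$ and contains $q(\xi)$.

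\smallskip
\noindent\emph{Step 2: the subspace $R'$.}
Let $m=\dim Y$ and
\[
\widetilde Y=\bigl\{\bigl(y,(q_j(y)-b_j)_{j\in E}\bigr):y\in Y,\ q_j(y)\ne b_j\text{ for } j\in E\bigr\}\subset(\CC^*)^N\times(\CC^*)^E.
\]
This is a closed irreducible subvariety of dimension $m$. The point $\xi$ gives a point $(w,\eta)\in\cT(\widetilde Y)$ with $\eta_j>0$ for all $j\in E$. By \ref{T1}, it lies in a rational cone $\tau\subset\cT(\widetilde Y)$ of dimension $m$. Let $W$ be the linear span of $\tau$. The subset $\tau^+\subset\tau$ on which all coordinates indexed by $E$ are positive has nonempty interior in $W$.

Any $(w',\eta')\in\tau^+$ comes from a point $y\in Y(\LL)$ with $\val(y)=w'$ such that each $q_j(y)$ equals $b_j$ plus terms of positive order. Hence $\langle u_j,w'\rangle=0$ for all $j$, that is, $w'\in R$. It follows that the projection $R'$ of $W$ to $\RR^N$ is a rational subspace of $R$. It contains $w$, and $\dim R'\le m<\dim R$. It remains to bound its height.

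\smallskip
\noindent\emph{Step 3: a fiber with many points.}
Choose $I\subset[N]$ with $p_I(R')=\hgt(R')$. The coordinates indexed by $I$ are independent on $W$, and all coordinates indexed by $[N]$ are combinations of them on $W$. So there is $J\subset E$ such that $W$ projects isomorphically onto $\RR^U$, where $U=I\sqcup J$. Choose $v\in\tau^+$ whose coordinates indexed by $U$ are linearly independent over $\QQ$, and let $\Gamma_0\subset\Gamma$ and $\iota$ be as in Lemma~\ref{lem:conj} for $\widetilde Y$.

A rational linear form that vanishes at $v$ vanishes on $W$. Evaluation at $v$ therefore identifies the dual of the lattice $W_\ZZ=W\cap(\ZZ^N\times\ZZ^E)$ with $\Gamma$. Under this identification, $\Gamma_0$ is generated by the coordinate functions indexed by $U$. Thus
\begin{equation}\label{eq:lower}
\iota=[\ZZ^U:\pr_U(W_\ZZ)]\ge[\ZZ^I:\pr_I(W_\ZZ)]\ge[\ZZ^I:\pr_I(R'\cap\ZZ^N)]=\hgt(R').
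\end{equation}

Consider the map $\varphi(y)=\bigl((y_i)_{i\in I},(q_j(y))_{j\in J}\bigr)$. Lemma~\ref{lem:conj} gives $\iota$ distinct points of $Y(\LL)$ with the same image under $\varphi$, at which every $q_j-b_j$ vanishes or has positive valuation. The $m$ coordinates of this image are algebraically independent over $\CC$, so $\varphi$ is generically finite on $Y$. Let $Y^\circ\subset Y$ be the dense Zariski open set of points that lie on no other component of $V\cap G$ and are isolated in their fiber of $\varphi|_Y$. It is defined over $\CC$, so it contains our $\iota$ points.

Fix a real number $\rho>0$, and consider the statement
\begin{quote}
there are $\iota$ distinct points $y\in Y^\circ$ with the same image under $\varphi$, all of which satisfy $|q(y)-b|_\infty<\rho$.
\end{quote}
In terms of real and imaginary parts, this is a first order statement about ordered fields, with real parameters. We have just seen that it holds over $\RR((\eps^\RR))$. By the Tarski--Seidenberg principle it holds over $\RR$. So there are $\iota$ such points with complex coordinates, for every $\rho>0$.

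\smallskip
\noindent\emph{Step 4: an upper bound for the same points.}
Let $G$ be a coset of $T_{\Lambda_G}$, so that $R\subset\Lambda_G$, and choose $g\in G$ with $q(g)=b$. Fix $0<\delta\le1$ such that $|\langle u_j,z\rangle|<\pi$ for all $j$ whenever $|z|_\infty<\delta$. The set
\[
\Omega=g\cdot T_R\cdot\{e^{z''}:z''\in\Lambda_G\otimes\CC,\ |z''|_\infty<\delta\}
\]
is open in $G$ and is a union of fibers of the open map $q\colon G\to q(G)$. Hence $\Omega$ contains all $y\in G$ with $q(y)$ close enough to $b$. Taking $\rho$ small, we may assume that the $\iota$ complex points of Step 3 lie in $\Omega$.

Choose $I_0$ with $p_{I_0}(R)=\hgt(R)$. The kernel $C$ of the projection $T_R\to(\CC^*)^{I_0}$ has order $\hgt(R)$. Every element of $T_R$ can be written as $\zeta e^{z'}$ with $\zeta\in C$, $z'\in R\otimes\CC$ and $|\Imag z'_l|\le\pi$ for $l\in I_0$. By \eqref{eq:cramer}, we then have $|\Imag z'|_\infty\le N\pi$. Putting $z=z'+z''$ and using $\langle u_j,z'\rangle=0$, we can write each of our points as
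\[
y=g\zeta e^z,\qquad\zeta\in C,\quad z\in\Lambda_G\otimes\CC,\quad|\Imag z|_\infty<(N+1)\pi,\quad|\langle u_j,z\rangle|<\pi\ \text{ for all } j.
\]
For $j\in J$, the number $q_j(y)=b_j\exp\langle u_j,z\rangle$ is the same for all the points. Because of the last inequality, $\langle u_j,z\rangle$ is then also the same for all of them; call it $\gamma_j$. So all these vectors $z$ lie in the affine subspace
\[
L=\{z\in\Lambda_G\otimes\CC:\langle u_j,z\rangle=\gamma_j\text{ for } j\in J\}.
\]

Let $c_i$ be the common value of $y_i$ for $i\in I$. For fixed $\zeta\in C$, consider on $L$ the system
\[
g\zeta e^z\in V,\qquad(g\zeta e^z)_i=c_i\quad(i\in I).
\]
It is given by polynomials of degree at most $D$ in $e^z$. The locally injective map $z\mapsto g\zeta e^z$ sends its solutions into a single fiber of $\varphi$ on $V\cap G$, and the points of $Y^\circ$ are isolated in that fiber. Our vectors $z$ are therefore isolated solutions. By Lemma~\ref{lem:count}, at most $\kappa$ of them belong to each $\zeta$. Thus $\iota\le\kappa\cdot\hgt(R)$, and \eqref{eq:lower} concludes the proof.
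\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Start with $R_0=\RR^N$. Suppose that $R_i$ is a rational subspace containing $w$ with $\hgt(R_i)\le\kappa^i$. Let $G_i=T_{R_i}\cdot H$, and let $Y_i$ be an irreducible component of $V\cap G_i$ that contains $X$. Then $w\in\cT(Y_i)\cap R_i$. If $\dim Y_i<\dim R_i$, Proposition~\ref{prop:descent} gives a rational subspace $R_{i+1}\subsetneq R_i$ containing $w$ with $\hgt(R_{i+1})\le\kappa^{i+1}$.

Since the dimensions drop, we reach an index $i\le N$ with $\dim Y_i\ge\dim R_i$. Put $R=R_i$. The coset $H$ is cut out in $G_i$ by $\dim R-\dim(R\cap\Lambda)$ equations. Moreover $X$ is a component of $Y_i\cap H$, because $X\subset Y_i\cap H\subset V\cap H$. By Krull's principal ideal theorem,
\[
\dim X\ge\dim Y_i-\dim R+\dim(R\cap\Lambda)\ge\dim(R\cap\Lambda).
\]

For the last assertion, add to the hyperplanes defining $\Sigma_{\kappa^N}$ a finite set of hyperplanes whose intersection is $\Lambda$. By \eqref{eq:cramer}, each of the subspaces $R\cap\Lambda$ just found is a flat of this arrangement. As $\cT(X)\subset\Lambda$, Lemma~\ref{lem:flats} applies.
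\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=\{a_1,\dots,a_N\}$, and consider
\begin{equation}\label{eq:mu}
\mu(x)=(x^{a_1},\dots,x^{a_N}),\qquad\mu_*(\alpha)=(\langle a_1,\alpha\rangle,\dots,\langle a_N,\alpha\rangle),\qquad\Lambda=\mu_*(\RR^d).
\end{equation}
The zero set of the given polynomials is $\mu^{-1}(V\cap T_\Lambda)$, where $V$ is defined by linear forms. The map $\mu\colon(\K^*)^d\to T_\Lambda$ is flat and surjective, with fibers of dimension $d-\dim\Lambda$. So $X'=\overline{\mu(X)}$ is a component of $V\cap T_\Lambda$, and $\dim X=\dim X'+d-\dim\Lambda$.

Apply Theorem~\ref{thm:uniform} to $X'$ with $D=1$, so that $\kappa^N=2^{18N^3}$. By \ref{T3}, the set $\cT(X)$ is covered by subspaces $\mu_*^{-1}(R)$ with $\hgt(R)\le2^{18N^3}$ and
\[
\dim\mu_*^{-1}(R)=\dim(R\cap\Lambda)+d-\dim\Lambda\le\dim X.
\]
By \eqref{eq:cramer}, they are flats of the arrangement that defines $\Sigma(A)$. We conclude by Lemma~\ref{lem:flats}.
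\end{proof}

\subsection{Examples}\label{ssec:examples}

The first example shows a step of the descent that cannot be read from $\cT(V)\cap\Lambda$.

\begin{example}\label{ex:descent}
Let $V\subset(\CC^*)^4$ be given by $y_3=1+y_1+y_2$ and $y_4=1+y_1+2y_2$. Let $H$ be given by $y_3^a=y_4^b$, where $a\ne b$ are coprime positive integers. Both $\cT(V)$ and $\Lambda$ contain the whole quadrant $\RR_{>0}^2\times\{0\}$, while $V\cap H$ is a curve. For $R=\RR^2\times\{0\}$ we have $T_R\cdot H=H$, so Proposition~\ref{prop:descent} applies. The branch of the curve through $(0,0,1,1)$ satisfies
\[
0=a\log(1+y_1+y_2)-b\log(1+y_1+2y_2)=(a-b)y_1+(a-2b)y_2+\cdots.
\]
If $(a,b)\ne(2,1)$, its ray is spanned by $(1,1,0,0)$. If $(a,b)=(2,1)$, the equation becomes $y_1+(y_1+y_2)^2=0$ and the ray is spanned by $(2,1,0,0)$. Only these two rays occur in the quadrant, although the degree of the curve is unbounded.
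\end{example}

The bound on the integers $m_j$ in Definition~\ref{def:fan} has to be exponential in $N$.

\begin{example}\label{ex:height}
Consider the curve in $(\CC^*)^{n+2}$ defined by
\[
x_{i+1}-1=(x_i-1)^2\quad(1\le i<n),\qquad z_1=x_1-1,\qquad z_2=x_n-1.
\]
These equations involve $N=2n+2$ monomials. Letting $x_1$ tend to $1$ gives the ray spanned by $(0,\dots,0,1,2^{n-1})$. A hyperplane $(\sum_j m_ja_j)^\perp$ with $|m|_\infty<2^{n-1}$ that contains this ray contains the whole plane of the last two coordinates. So $2^{18N^3}$ cannot be replaced by a number smaller than $2^{N/2-2}$.
\end{example}

\section{Newton polytopes of rational varieties under sparse parametrizations}\label{sec:implicit}

We return to the map \eqref{eq:f} and the closure $S$ of its image. Fix $A_0,\dots,A_n\subset\ZZ^d$, and set
\begin{equation}\label{eq:N}
N=|A_0\cup\dots\cup A_n|+n+1.
\end{equation}
The polynomials $f_i$ are only required to be nonzero, with supports contained in $A_i$. They may have common factors and arbitrary common zeros, and $\ff$ need not be generically finite.

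The graph
\begin{equation}\label{eq:graph}
\Gamma_\ff=\{(x,z)\in(\K^*)^d\times(\K^*)^{n+1}:z_i=f_i(x)\text{ for } i=0,\dots,n\}
\end{equation}
is closed and irreducible. Its equations involve the $N$ monomials $x^a$ and $z_i$, whose exponents form a set $\widehat A\subset\ZZ^{d+n+1}$. In coordinates $(\alpha,\omega)$, the hyperplanes defining $\Sigma(\widehat A)$ are
\[
\sum_{a}m_a\langle a,\alpha\rangle+\sum_{i=0}^nm_i\,\omega_i=0,\qquad|m_a|,|m_i|\le2^{18N^3}.
\]
For generic coefficients one only needs the hyperplanes $\langle a-a',\alpha\rangle=0$ and $\omega_i=\langle a,\alpha\rangle$ \cite{DHM,STY}. The remaining ones account for all possible cancellations.

\begin{definition}\label{def:Phi}
Let $\pi(\alpha,\omega)=(\omega_1-\omega_0,\dots,\omega_n-\omega_0)$. For each cone $\sigma\in\Sigma(\widehat A)$, choose at most $n$ rational hyperplanes of $\RR^n$ whose intersection is the linear span of $\pi(\sigma)$. We denote by $\Phi$ the fan cut out by all these hyperplanes.
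\end{definition}

\begin{theorem}\label{thm:implicit}
The fan $\Phi$ has at most $2^{25N^6}$ cones. For every choice of the coefficients of $f_0,\dots,f_n$, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The set $\cT(S)$ is the support of a subfan of $\Phi$.
\item If $S$ is a hypersurface with reduced equation $P$, then $\Phi$ refines the normal fan of the Newton polytope $\Newt(P)$. In particular, $\Newt(P)$ has at most $2^{25N^6}$ faces.
\end{enumerate}
\end{theorem}

\begin{proof}
At most $n\,2^{22N^5}$ hyperplanes define $\Phi$, and $n\le N$. The bound on the number of cones follows from \eqref{eq:cells}.

By Theorem~\ref{thm:main}, $\cT(\Gamma_\ff)$ is a union of cones $\sigma\in\Sigma(\widehat A)$. The variety $S$ is the closure of the image of $\Gamma_\ff$ under $(x,z)\mapsto(z_1/z_0,\dots,z_n/z_0)$. By \ref{T3}, $\cT(S)$ is the union of the corresponding cones $\pi(\sigma)$. Each of them has dimension at most $\dim S$ and spans a flat. Lemma~\ref{lem:flats} gives (i).

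If $S$ is a hypersurface, $\cT(S)$ is the union of the cones of positive codimension in the inner normal fan of $\Newt(P)$. By (i), the open chambers of $\Phi$ do not meet $\cT(S)$. Each of them therefore lies in the normal cone of a single vertex, which proves (ii).
\end{proof}

\begin{remark}\label{rem:elim}
The same proof applies when $\Gamma_\ff$ is replaced by any component $X$ as in Theorem~\ref{thm:main}, and $\pi$ is induced by any homomorphism to a torus of dimension at most $N$. It thus bounds the number of faces of the Newton polytope of any irreducible eliminant of a sparse system.
\end{remark}

Since $\Phi$ does not depend on the coefficients, neither does the formula that computes the degree and the order at the origin from the multiplicities. Suppose that $S$ is a hypersurface, and let $P$ be the irreducible polynomial defining its closure in $\K^n$. For an $(n-1)$-dimensional cone $\sigma\in\Phi$, let $u_\sigma\in\ZZ^n$ be a primitive normal vector. Let $\mult(\sigma)$ be the lattice length of the edge of $\Newt(P)$ dual to $\sigma$ if $\sigma\subset\cT(S)$, and $0$ otherwise. Choose generic points $w^\pm$ in open chambers of $\Phi$ whose closures contain $\pm(1,\dots,1)$, and put
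\[
\lambda^\pm_\sigma=\sum_{i\,:\ \sigma\cap(w^\pm+\RR_{>0}e_i)\ne\emptyset}|u_{\sigma,i}|.
\]
These integers do not depend on the coefficients. The proof below is the ray shooting argument of \cite[Theorem 2.2]{DFS}.

\begin{corollary}\label{cor:degree}
Whenever $S$ is a hypersurface,
\[
\deg(S)=\sum_\sigma\lambda^-_\sigma\mult(\sigma)\qquad\text{and}\qquad\ord_0(S)=\sum_\sigma\lambda^+_\sigma\mult(\sigma),
\]
where both sums have at most $2^{25N^6}$ terms.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:implicit}(ii), the vertex of $\Newt(P)$ that minimizes $w^\pm$ also minimizes $\pm(1,\dots,1)$. The sum of its coordinates is therefore $\ord_0(S)$ for the sign $+$, and $\deg(S)$ for the sign $-$. Move along the half-line $w^\pm+\RR_{>0}e_i$. Each time we cross a cone $\sigma$, the $i$-th coordinate of the minimizing vertex decreases by $\mult(\sigma)|u_{\sigma,i}|$. It ends at $0$, since $P$ is not divisible by a variable. Adding over $i$ gives both formulas.
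\end{proof}

The number of faces in Theorem~\ref{thm:implicit} can be exponential in $N$.

\begin{example}\label{ex:cube}
Let $n\ge3$ and $d=n-1$. Take $f_0=1$, $f_i=1+x_i$ for $1\le i<n$, and $f_n=x_1\cdots x_{n-1}$. Then $N=2n+2$ and $P=y_n-\prod_{i<n}(y_i-1)$. The polytope $\Newt(P)$ is a pyramid over a cube, with $2^{N/2-2}+1$ vertices.
\end{example}

\section{Sparse systems over valued fields}\label{sec:valued}

In this section $\K$ carries an arbitrary valuation $\val\colon\K^*\to\RR$ with residue field of characteristic zero. For instance, the coefficients can be arbitrary Puiseux series. The cells of a tropical variety now move with the coefficients, so we have to bound the number of their positions as well as their slopes. The constants implied in the notation $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:valued}
Let $A=\{a_1,\dots,a_N\}\subset\ZZ^d$, and let $Z\subset(\K^*)^d$ be the zero set of any family of Laurent polynomials with supports contained in $A$. There is an arrangement of at most $2^{O(N^{15})}$ affine hyperplanes of the form
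\[
\langle m_1a_1+\dots+m_Na_N,\alpha\rangle=\gamma,\qquad m_j\in\ZZ,\quad|m_j|\le2^{621N^9},\quad\gamma\in\RR,
\]
such that $\cT(X)$ is a union of closed cells for every irreducible component $X$ of $Z$. In particular:
\begin{enumerate}[label=(\roman*)]
\item $\cT(Z)$ and each $\cT(X)$ are supports of polyhedral complexes with at most $2^{O(N^{16})}$ cells;
\item the isolated points of $Z$ have at most $2^{O(N^{15})}$ distinct valuation vectors.
\end{enumerate}
\end{theorem}

\begin{proof}
After extending $\K$, we may assume that its value group is $\RR$. With the notation \eqref{eq:mu}, we have $Z=\mu^{-1}(Z')$ and $Z'=V\cap T_\Lambda$, where $V$ is defined by at most $N$ linear forms. Let $c\in(\K^*)^M$ be the list of their nonzero coefficients, so that $M\le N^2$. We treat these coefficients as variables and consider $s=M+1$ solutions at a time.

The valuation is trivial on the algebraic closure $\overline\QQ$ of $\QQ$ in $\K$, because the residue characteristic is zero. Let $\mathcal Z$ be the variety over $\overline\QQ$ of tuples $(c',y^{(1)},\dots,y^{(s)})$, in the torus of dimension $M+sN\le3N^3$, such that each $y^{(l)}$ lies in $T_\Lambda$ and satisfies our linear equations with $c'$ in place of $c$. Its fiber over $c'=c$ is $(Z')^s$. It is the intersection of a variety defined by quadrics with the subtorus corresponding to $\Lambda'=\RR^M\times\Lambda^s$. We can thus apply Theorem~\ref{thm:uniform} to its components, with
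\[
\kappa(3N^3,2)^{3N^3}\le B:=2^{621N^9}.
\]
The number of rational subspaces of $\RR^{M+sN}$ of height at most $B$ is at most
\[
Q=(2B+1)^{9N^6}=2^{O(N^{15})}.
\]

Fix $k$ with $0\le k\le N$. Let $\mathcal L$ be the set of subspaces $L=R\cap\Lambda'$ with $\hgt(R)\le B$ and $\dim L\le M+sk$, so that $|\mathcal L|\le Q$. Let $\mathcal P$ be the set of affine spans of the $k$-dimensional cells of $\cT(X')$, as $X'$ ranges over the $k$-dimensional components of $Z'$. It is a finite set of $k$-dimensional affine subspaces of $\Lambda$. We show that $|\mathcal P|\le Q$.

\smallskip
\noindent\emph{Step 1: for all $\Pi_1,\dots,\Pi_s\in\mathcal P$, there is $L\in\mathcal L$ with}
\begin{equation}\label{eq:product}
\{\val(c)\}\times\Pi_1\times\dots\times\Pi_s\subset L.
\end{equation}
Let $\Pi_l$ be the span of a cell $\sigma_l\subset\cT(X'_l)$, and take any $w_l\in\sigma_l$. By \ref{T2}, there is $y^{(l)}\in X'_l$ with valuation $w_l$ that lies on no other component of $Z'$. Let $\mathcal X$ be a component of $\mathcal Z$ containing the $\K$-point $(c,y^{(1)},\dots,y^{(s)})$. At this point, the fiber of $\mathcal Z$ over $c$ has local dimension $sk$. By the theorem on the dimension of fibers, $\dim\mathcal X\le M+sk$. The vector $(\val(c),w_1,\dots,w_s)$ belongs to $\cT(\mathcal X)$, so by Theorem~\ref{thm:uniform} it lies in a member of $\mathcal L$.

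The convex set $\{\val(c)\}\times\sigma_1\times\dots\times\sigma_s$ is thus covered by the finitely many members of $\mathcal L$. It must be contained in one of them, and then so is its affine span. This proves \eqref{eq:product}.

\smallskip
\noindent\emph{Step 2: each $L\in\mathcal L$ satisfies \eqref{eq:product} for at most $|\mathcal P|^{s-1}$ tuples.}
Let $L_l$ be the intersection of $L$ with the $l$-th factor $\RR^N$ of $\RR^M\times(\RR^N)^s$. The sum of the $L_l$ is direct, so
\[
\sum_{l=1}^s\dim L_l\le M+sk<s(k+1).
\]
Hence there is an index $l$, depending only on $L$, with $\dim L_l\le k$. Suppose that \eqref{eq:product} holds, and pick points $w_i\in\Pi_i$ for $i\ne l$. The set of $w\in\RR^N$ such that $(\val(c),w_1,\dots,w_{l-1},w,w_{l+1},\dots,w_s)\in L$ is a translate of $L_l$. It contains $\Pi_l$, which has dimension $k$, so it equals $\Pi_l$. Therefore $\Pi_l$ is determined by $L$ and the other $\Pi_i$.

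\smallskip
\noindent\emph{Step 3: the arrangement.}
Steps 1 and 2 give $|\mathcal P|^s\le Q\,|\mathcal P|^{s-1}$, that is, $|\mathcal P|\le Q$. Applied to the tuple $(\Pi,\dots,\Pi)$, they also show that each $\Pi\in\mathcal P$ is a translate of some $L_l=R_l\cap\Lambda$, where $R_l$ is the intersection of the $l$-th factor with a subspace $R$ of height at most $B$. By \eqref{eq:cramer}, $R_l$ is defined by integer linear forms with coefficients bounded by $B$ in absolute value, and $N$ of them suffice. So $\Pi$ is cut out in $\Lambda$ by at most $N$ affine hyperplanes with such normals.

Collect these hyperplanes for all $\Pi$ and all $k$. Discard those that contain $\Lambda$, and pull the others back by $\mu_*$. We obtain an arrangement of the stated form with at most $N(N+1)Q$ hyperplanes. As in the proof of Theorem~\ref{thm:main}, for each component $X$ of $Z$ the variety $\overline{\mu(X)}$ is a component of $Z'$ of dimension $\dim X-d+\dim\Lambda$. Hence $\cT(X)$ is covered by flats $\mu_*^{-1}(\Pi)$ of dimension $\dim X$, and Lemma~\ref{lem:flats} shows that it is a union of closed cells.

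Item (i) follows from \eqref{eq:cells}. If $Z$ has an isolated point, then $\mu_*$ is injective, and (ii) is the inequality $|\mathcal P|\le Q$ for $k=0$.
\end{proof}

\begin{corollary}\label{cor:valued}
Let $f_0,\dots,f_n$ be nonzero Laurent polynomials over $\K$ with supports contained in $A_0,\dots,A_n$, and let $N$ be as in \eqref{eq:N}. Then $\cT(S)$ is a union of at most $2^{O(N^{16})}$ polyhedra.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:valued} to the graph \eqref{eq:graph}, and project using \ref{T3}.
\end{proof}

The hypothesis on the residue characteristic cannot be dropped.

\begin{example}\label{ex:padic}
Over $\CC_p$, consider the system
\[
x^{p^r}-1=0,\qquad y-x+1=0,
\]
which has four monomials. Its roots in the torus are the points $(\zeta,\zeta-1)$, where $\zeta$ is a root of unity of order $p^j$ with $1\le j\le r$. Their valuation vectors are $\bigl(0,1/(p^{j-1}(p-1))\bigr)$. There are $r$ of these, so Theorem~\ref{thm:valued}(ii) fails over $\CC_p$ with any bound depending only on $N$.

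Over a trivially valued field of characteristic $p$, the curve $z_1=x-1$, $z_2=x^{p^r}-1$ has the ray spanned by $(0,1,p^r)$. As in Example~\ref{ex:height}, this ray is not a cone of $\Sigma(A)$ for large $r$, so Theorem~\ref{thm:main} fails as well. We do not know whether the number of cones remains bounded in terms of $N$ in that case.
\end{example}

\end{document}
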